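\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\title{\boldmath\bf $\xi$-attractors Beyond $n_s=1-1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential and polynomial $\xi$-attractors cover the interval $1-2/N\le n_s<1-1/N$. We show that $1-1/N$ cannot be exceeded in the strong coupling limit if $\xi$ only rescales the Einstein frame kinetic term. We then construct attractors of a different kind, in which the Jordan frame kinetic term is canonical and $\xi$ enters only through the frame function. Their strong coupling limits fill the whole interval $1-2/N\le n_s\le 1$, with $r\to0$, and the limiting $n_s$ is independent of the potential at leading order in $1/N$. We find a necessary and sufficient condition for the limit to exist, prove that inflation ends, and give a supergravity version in which all other scalars are heavy.
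\end{abstract}

\section{Introduction}

A cosmological attractor is a family of inflationary models whose predictions lose their dependence on the potential when some parameter is taken to a limit. The original $\xi$-attractors \cite{KLR} and the $\alpha$-attractors \cite{alpha} lead in this way to $n_s=1-2/N$, where $N$ is the number of e-foldings. The underlying mechanism is a second order pole in the kinetic term \cite{Galante}. Poles of higher order, or suitably singular potentials, give polynomial attractors \cite{Galante,Terada,poly}, for which
\be\label{poly}
V=V_0\Big(1-\frac{\mu^k}{\vp^k}+\dots\Big)\,,\qquad n_s=1-\frac pN\,,\qquad p=\frac{2(k+1)}{k+2}\,,\qquad k>0\,.
\ee

Kallosh and Linde \cite{KL} recently realized both classes in theories with non-minimal coupling to gravity, and in supergravity, using the formalism of \cite{Jordan}. In the limit $\xi\to\infty$ their models have $r\to0$ and
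\be\label{old}
1-\frac2N\le n_s<1-\frac1N\,.
\ee
The later polyattractor models \cite{unif} interpolate within the same limits.

This range contains the $\Lambda$CDM results $n_s=0.9682\pm0.0032$ from the CMB and $n_s=0.9728\pm0.0029$ from the CMB with DESI \cite{Balkenhol}. It may be too narrow for other cosmological histories. Early dark energy pushes $n_s$ towards 1 \cite{Jiang}. One such fit, quoted in \cite{HZ}, gives
\be\label{EDE}
n_s=0.9960\pm0.0047\,,
\ee
which is $3\sigma$ above the upper end of \eqref{old} for $N=55$.

Several ways to obtain $n_s\ge1-1/N$ are known. One can choose a particular potential. Logarithmic potentials give $p=1$ \cite{DSS} (see also \cite{singder}), and a constant plus a fractional power gives $0<p<1$ \cite{LR,Chiba}. One can make a prescribed prediction look universal by constructing the kinetic function from the potential, or the potential from the frame function \cite{YiGong,noncan}. Hybrid and waterfall-modulated $\alpha$-attractors \cite{hybrid,open,waterfall} have $n_s\simeq1-2/N_c$, with an effective e-folding number $N_c$ that can be arbitrarily large. There the intermediate values of $n_s$ are selected by adjusting the potential, in particular the position of the waterfall. Finally, a derivative coupling to gravity gives an attractor at the single point $n_s=1$ \cite{HZ}. We are not aware of an earlier mechanism that drives unrelated potentials to a common value of $n_s$ between $1-1/N$ and 1.

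In this paper we first explain why the models of \cite{KL} stop at $1-1/N$. We then give, for every $0\le p\le2$, a non-minimal coupling such that at $\xi\to\infty$
\be\label{main}
n_s=1-\frac pN+O\Big(\frac{\ln N}{N^2}\Big)\,,\qquad r\to0\,,
\ee
for any smooth potential that rises from a Minkowski minimum to the point where the coupling turns on. The coupling is chosen without reference to the potential. This doubles the interval \eqref{old}. The Jordan frame kinetic term is canonical, and for $p\le1$ there is no pole in either frame. We set $M_P=1$.

\section{General setting}\label{sec:set}

The Jordan frame theory
\be
\frac{\mathcal L_J}{\sqrt{-g_J}}=\frac12\Omega(\phi)R-\frac12K_J(\phi)(\partial\phi)^2-V_J(\phi)
\ee
is classically equivalent to a minimally coupled one with kinetic function and potential
\be\label{KE}
K_E=\frac{K_J}{\Omega}+\frac32\frac{\Omega_\phi^2}{\Omega^2}\,,\qquad V_E=\frac{V_J}{\Omega^2}\,.
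\ee
The canonical field is defined by $d\vp=\sqrt{K_E}\,d\phi$. We will use the logarithmic slopes of the potential with respect to both fields,
\be\label{lam}
c=\frac{d\ln V_E}{d\phi}\,,\qquad \lambda=\frac{d\ln V_E}{d\vp}=\frac{c}{\sqrt{K_E}}\,,\qquad
\lambda_\vp=\frac{c_\phi}{K_E}-\frac{c\,\partial_\phi K_E}{2K_E^2}\,.
\ee
The slow-roll parameters are $\epsilon=\lambda^2/2$ and $\eta=\lambda_\vp+\lambda^2$, so that
\be\label{sr}
r=8\lambda^2\,,\qquad n_s-1=2\lambda_\vp-\lambda^2\,,\qquad d\cN=\frac{d\vp}{\lambda}=\frac{K_E}{c}\,d\phi\,.
\ee
We write $\cN$ for the slow-roll integral and reserve $N$ for the true number of Einstein frame e-foldings before the end of inflation. They are compared in Section~\ref{sec:end}.

In \cite{KL} the function $K_J$ is chosen so that $\Omega$ cancels from \eqref{KE}. All models considered there have the form
\be\label{KLclass}
K_E=\frac{K(\phi)}{\xi}\,,\qquad K \text{ and } V_E \text{ independent of } \xi\,.
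\ee
This form alone implies the upper limit in \eqref{old}. Count $\cN$ from a fixed point, such as the minimum of the potential. At fixed $\phi$ we have $r\propto\xi$ and $\cN\propto1/\xi$, hence $r(\cN,\xi)=\xi\,r(\xi\cN,1)$. Equation \eqref{sr} also gives $\partial\ln r/\partial\cN=2\lambda_\vp=n_s-1+r/8$. Combining these two facts,
\be\label{identity}
\frac{\partial\ln r}{\partial\ln\xi}\bigg|_{\cN}=1-\cN(1-n_s)+\frac{\cN r}{8}\,.
\ee
Suppose that $\cN(1-n_s)\to p$ as $\xi\to\infty$. If $p<1$, the right-hand side is eventually larger than $(1-p)/2$, and $r$ grows without bound. If $p=1$, then $r$ cannot fall as fast as any power of $\xi$. For the models \eqref{poly}, equation \eqref{identity} reproduces the scaling $r\propto\xi^{-k/(k+2)}$ found in \cite{KL}.

Thus \emph{no choice of $K$ and $V_E$ in \eqref{KLclass} has a slow-roll strong coupling limit with $n_s>1-1/\cN$}. To go further, one must let $\xi$ enter in another way.

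\section{\boldmath New $(\xi,p)$-attractors}

\subsection{The strong coupling limit}\label{sec:limit}

We consider the theory
\be\label{model}
\boxed{\ \frac{\mathcal L_J}{\sqrt{-g_J}}=\frac12\Omega R-\frac12(\partial\phi)^2-\Omega^2\,U(\phi)\,,\qquad \Omega=1+\frac{f(\xi\phi)}{\xi}\ }
\ee
together with its variant with $\Omega=\exp[f(\xi\phi)/\xi]$. The factor $\Omega^2$ in the potential is the same assumption as in \cite{KL}, and it gives $V_E=U$. With $y=\xi\phi$, and a prime denoting $d/dy$,
\be\label{Knew}
K_E=\frac1\Omega+\frac32\frac{f'^2}{\Omega^{2j}}\,,\qquad
\partial_\phi K_E=\frac{3\xi f'f''}{\Omega^{2j}}-\frac{f'}{\Omega^j}\Big(\frac1\Omega+\frac{3jf'^2}{\Omega^{2j}}\Big)\,,
\ee
where $j=1$ for \eqref{model} and $j=0$ for the exponential variant.

For $f=y^2$ the frame function is the familiar $1+\xi\phi^2$. We depart from the usual setting in two ways: the coupling acts only on one side of $\phi=0$, and the minimum of the potential lies on the other side. The function $K_E$ is then a steep wall standing on the slope of $U$. Inflation takes place on the wall and ends after the field has left it. A growing kinetic function is also used in running kinetic inflation \cite{running}, but there it is centered at the minimum of the potential and produces monomial chaotic inflation.

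Our precise assumptions are the following. Apart from the normalization of $U$, neither function depends on $\xi$.
\begin{itemize}
\item[(U)] $U$ is twice continuously differentiable and has a minimum $U(-v)=0$ with $v>0$. On $-v<\phi\le v_1$, for some $v_1>0$, it is positive and $c=U_\phi/U\ge c_{\min}>0$. We write $c_0=c(0)$.
\item[(f)] $f$ is defined for $y<y_0$, where $0<y_0\le\infty$. It is convex and continuously differentiable, twice so for $y>0$, and $f(-\infty)=0$. (Hence $f\ge0$ and $f'\ge0$.) Both $f'$ and $\int_0^y f'^2dy$ diverge as $y\to y_0$.
\end{itemize}
From $f$ alone we construct
\be\label{FtP}
F=1+\frac32f'^2\,,\qquad t=\int_0^yF\,dy\,,\qquad P=\frac{d\ln F}{d\ln t}=\frac{tF'}{F^2}\ge0\,.
\ee
The variable $t$ runs over $(0,\infty)$ for $0<y<y_0$, and $F\to\infty$ as $t\to\infty$.

The main result is as follows. \emph{Count $\cN$ from $\phi=0$, and let $\xi\to\infty$ at fixed $\cN>0$. Then $r\to0$. The slow-roll index $n_s$ has a finite limit if and only if $P$ has a finite limit $p$ as $t\to\infty$. In that case, for all $U$ and all $\cN$,}
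\be\label{result}
n_s\to1-\frac p\cN\,,\qquad r\simeq\frac{8c_0^2}{F|_{t=c_0\xi\cN}}=\xi^{-p+o(1)}\,.
\ee

To derive this, note that
\be
y=\int_0^t\frac{dt}{F}\,,\qquad f(y)-f(0)=\int_0^t\frac{f'}{F}\,dt\,.
\ee
Both integrands are bounded and vanish at large $t$, so $y$ and $f$ are $o(t)$. Fix any $L>0$. Uniformly in $0<t\le L\xi$ we then have $\phi=y/\xi\to0$ and $\Omega\to1$. Therefore, uniformly in the same region,
\be\label{uniform}
K_E=F\,(1+o(1))\,,\qquad \lambda^2=\frac{c_0^2}{F}\,(1+o(1))\,,\qquad \cN=\frac{t}{c_0\xi}\,(1+o(1))\,.
\ee
Let $\cN$ lie in a compact subinterval of $(0,\infty)$, and take $L$ large enough to include it. By \eqref{uniform}, $t\to\infty$, so $F\to\infty$ and $r\to0$.

Next insert \eqref{Knew} in \eqref{lam}. The term $c_\phi/K_E$ is $O(1/F)$. The terms of $\partial_\phi K_E$ without the factor $\xi$ contribute $O(f'^3/F^2)=O(F^{-1/2})$. The remaining term is $-c_0\xi F'/(2F^2)$, up to a factor $1+o(1)$. Eliminating $c_0\xi$ by means of \eqref{uniform}, we find
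\be\label{lamlim}
\lambda_\vp=-\frac{P}{2\cN}\,(1+o(1))+O(F^{-1/2})\,.
\ee
At fixed $\cN$, the value of $t$ depends continuously on $\xi$ and tends to infinity, so it takes all sufficiently large values. Hence $n_s=1+2\lambda_\vp-\lambda^2$ converges if and only if $P$ does, and its limit is $1-p/\cN$. Integration of $d\ln F/d\ln t\to p$ shows that $F=t^{p+o(1)}$, and that a factor $1+o(1)$ in $t$ changes $F$ only by a factor $1+o(1)$. This completes the derivation of \eqref{result}.

The reason for the universality is that all observable e-foldings are squeezed into a vanishing interval of $\phi$, on which any potential is linear. The argument of Section~\ref{sec:set} does not apply because $r$ is now a function of $\xi\cN$ with no extra factor of $\xi$. Since $P\ge0$, the limiting $n_s$ cannot exceed 1. We now show that every value from $1-2/N$ up to this bound occurs.

\subsection{\boldmath Explicit models with $0\le p\le2$}\label{sec:models}

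For $0<p\le2$ and any constant $A>0$, take
\be\label{fp}
f_p=A\,\frac{z^{1-p/2}-1}{1-p/2}\,,\qquad z=\big[1+(1-p)\sigma\big]^{\frac1{1-p}}\,,\qquad \sigma=\ln(1+e^y)\,,
\ee
with the limiting expressions $z=e^\sigma$ at $p=1$ and $f_2=A\ln z$. These functions are real analytic. For $p\le1$ they are defined for all $y$. For $p>1$ the endpoint $y_0>0$ is fixed by $\sigma(y_0)=1/(p-1)$. Let $s$ be the limit of $\sigma'=1-e^{-\sigma}$ at $y_0$, so that $s=1$ for $p\le1$ and $s=1-e^{-1/(p-1)}$ for $p>1$.

Since $dz/d\sigma=z^p$, we have $f_p'=Az^{p/2}\sigma'$, which is positive and increasing. As $y\to y_0$, we have $z\to\infty$ and $y/z\to0$, and
\be
F\simeq\frac32A^2s^2z^p\,,\qquad t=y+\frac32A^2\!\int\sigma'dz\simeq\frac32A^2s\,z\,,\qquad
\frac{F'}{F}\simeq p\,z^{p-1}\sigma'+\frac{2\sigma''}{\sigma'}\simeq p\,s\,z^{p-1}\,.
\ee
In the last step $\sigma''/\sigma'$ is negligible. For $p\le1$ it decays exponentially in $y$, while $z^{p-1}$ decays no faster than $1/y$. For $p>1$ it is bounded, while $z^{p-1}$ diverges. Thus (f) holds and $P\to p$. At large $\xi$ and to leading order in $1/N$,
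\be\label{pred}
n_s=1-\frac pN\,,\qquad r=\frac{16}{3}\,c_0^2\,A^{2p-2}s^{p-2}\Big(\frac{3}{2c_0\,\xi N}\Big)^{p}\,.
\ee

The endpoint $p=0$ is attained by $f_0=A\,[(1+\sigma)\ln(1+\sigma)-\sigma]$. Here $f_0'=A\sigma'\ln(1+\sigma)$ and $F\simeq\frac32A^2\ln^2y$. Since $t\le yF$, we get $P\le yF'/F\simeq2/\ln y\to0$. Therefore
\be
n_s\to1\,,\qquad r\simeq\frac{16\,c_0^2}{3A^2\ln^2\xi}\to0\,.
\ee

It is useful to see what the potentials look like in terms of the canonical field. In the attractor regime $\vp\simeq\sqrt{3/2}\,f_p/\xi$ and $\lambda\propto z^{-p/2}$. For $p=2$ this gives $\lambda\propto e^{-\sqrt{2/3\alpha}\,\vp}$ with $\alpha=A^2/\xi^2$, and \eqref{pred} reduces to the exponential attractor result $r=12\alpha/N^2$. For $0<p<2$ it gives
\be
\frac{dV_E}{d\vp}\propto\vp^{-k-1}\,,\qquad k=\frac{2(p-1)}{2-p}\,.
\ee
The models with $1<p<2$ are the polynomial attractors \eqref{poly}. The new attractors extend the range $k>0$ to $k>-1$. The potential is a constant plus $\ln\vp$ for $k=0$, and a constant plus $\vp^{|k|}$ for $-1<k<0$, with small positive coefficients.

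These are the shapes that Chiba \cite{Chiba} reconstructed by \emph{assuming} $n_s=1-p/N$; see also \cite{Mukhanov,Roest}. Here they emerge from an arbitrary $U$. It was also shown in \cite{Chiba} that a potential bounded from above requires $p>1$ if this law holds up to $N=\infty$. Our limit is taken at fixed $N$, so $U$ may be either bounded or unbounded.

Two examples outside the family \eqref{fp} are especially simple. For $f=e^y$ one has $F\simeq2t$ and $P\to1$, so
\be\label{expmodel}
\Omega=1+\frac{e^{\xi\phi}}{\xi}:\qquad n_s=1-\frac1N\,,\qquad r=\frac{4c_0}{\xi N}\,.
\ee
For $f=y^n\,\Theta(y)$, with $n>1$ and $\Theta$ the step function, one has $F\simeq\frac32n^2y^{2n-2}$ and $t\simeq yF/(2n-1)$, so that $p=(2n-2)/(2n-1)$. The analytic function $f=\sigma^n$ has the same asymptotics. The case $n=2$ is a one-sided version of the Higgs inflation coupling,
\be\label{half}
\Omega=1+\xi\phi^2\,\Theta(\phi):\qquad n_s=1-\frac{2}{3N}\,,\qquad r=\frac{4c_0^2}{3}\Big(\frac{2}{c_0\,\xi N}\Big)^{2/3}\,.
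\ee

\subsection{The end of inflation}\label{sec:end}

For $p>0$, the slow-roll approximation fails at $\cN=O(1)$, when $\epsilon$ is still tiny and the universe is still inflating. If the rest of inflation lasted a number of e-foldings that grew with $\xi$, equation \eqref{result} would say nothing about CMB scales. We exclude this using the exact background equations, assuming (U), (f) and $P\to p$.

Let $\nu=\ln a$ and $u=-d\vp/d\nu$. Then
\be\label{exact}
\frac{du}{d\nu}=\Big(3-\frac{u^2}{2}\Big)(\lambda-u)\,,\qquad \frac{d\ln H}{d\nu}=-\frac{u^2}{2}\,,\qquad V_E=\Big(3-\frac{u^2}{2}\Big)H^2\,.
\ee
Inflation lasts while $u^2<2$. We start at $\nu=0$, at a fixed value of $\cN$ well before CMB scales leave the horizon, with $0\le u\le\lambda$. Since $\lambda>0$, the velocity $u$ is positive afterwards.

\paragraph{The universal stage.} For $w=u/\lambda$, equation \eqref{exact} becomes $dw/d\nu=(3-\lambda^2w^2/2)(1-w)+\lambda_\vp w^2$. By \eqref{uniform} and \eqref{lamlim}, its coefficients converge uniformly on compact intervals of $\cN>0$. The solutions therefore converge to those of
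\be\label{limit}
\frac{d\cN}{d\nu}=-w\,,\qquad \frac{dw}{d\nu}=3(1-w)-\frac{p\,w^2}{2\cN}\,.
\ee
No slow-roll approximation has been made, and $U$ has disappeared. This system preserves $0\le w\le1$, and after the initial transient it keeps $w$ away from zero for $\cN\ge1$. In integral form,
\be
1-w(\nu)=\big(1-w(0)\big)e^{-3\nu}+\frac p2\int_0^\nu e^{-3(\nu-\nu')}\,\frac{w^2(\nu')}{\cN(\nu')}\,d\nu'\,.
\ee
Here $0\le\cN(\nu')-\cN(\nu)\le\nu-\nu'$. Up to exponentially decaying transients, this first gives $1-w\le p/(6\cN)$. Substituting back, we obtain $1-w=p/(6\cN)+O(\cN^{-2})$.

Two consequences follow. The number of e-foldings from $\cN$ to $\cN=1$ is $\int d\cN/w=\cN+\frac p6\ln\cN+O(1)$. The Hubble flow parameters are
\be\label{flow}
\epsilon_1=\frac{u^2}{2}\to0\,,\qquad \epsilon_2=\frac{d\ln\epsilon_1}{d\nu}\to\frac{6(1-w)}{w}=\frac p\cN+O(\cN^{-2})\,.
\ee

\paragraph{A bound on crossing times.} Consider an interval of $\vp$ of length $d$ on which $\lambda\ge\lambda_0>0$. During inflation, \eqref{exact} gives $du/d\nu\ge2(\lambda_0-u)$ whenever $u\le\lambda_0$. After $\Delta\nu$ e-foldings in this interval we thus have $u\ge\lambda_0(1-e^{-2\Delta\nu})$. Integrating, and using $e^{-2x}\ge(1-x)/(1+x)$ for $x\ge0$, we find $d\ge\lambda_0(\Delta\nu)^2/(1+\Delta\nu)$. Hence
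\be\label{cross}
\Delta\nu\le D+\sqrt D\,,\qquad D=d/\lambda_0\,.
\ee

\paragraph{The exit.} Let $t_1\simeq c_0\xi$ be the value of $t$ at $\cN=1$. Divide the range $1\le t\le t_1$ at the points $2^{-i}t_1$, $i=0,1,\dots$. The function $P$ is continuous and convergent, so it is bounded for $t\ge1$. By \eqref{FtP} and \eqref{uniform}, the ratio $\lambda_{\max}/\lambda_{\min}$ on each piece is bounded independently of $i$ and $\xi$. The length of a piece is $d=\int\lambda\,d\cN$, so
\be
D_i\le\frac{\lambda_{\max}}{\lambda_{\min}}\,\Delta\cN_i\le C\,2^{-i}\,,
\ee
with $C$ independent of $i$ and $\xi$. The sum of the bounds \eqref{cross} converges, uniformly at large $\xi$.

On the rest of the way, from $t=1$ down to $\phi=-v$, we have $y\le1$ and $K_E\le F_1\equiv F|_{t=1}$. Hence $D\le F_1(v+1/\xi)/c_{\min}$, which is bounded as well. Finally, $H$ drops by at most a factor $e^{\Delta\nu}$ in $\Delta\nu$ e-foldings of inflation, and $V_E\ge2H^2$ during inflation. The field therefore cannot reach $U=0$ while still inflating.

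We conclude that inflation ends a bounded number of e-foldings after $\cN=1$, and
\be\label{NN}
N=\cN+\frac p6\ln\cN+O(1)\,.
\ee
The standard expression $n_s=1-2\epsilon_1-\epsilon_2$, whose corrections are of second order in the flow parameters, together with \eqref{flow} and \eqref{NN}, gives \eqref{main}.

The same estimates locate the residual dependence on $U$. The evolution down to any $\cN=\delta>0$ is governed by \eqref{limit}, and the passage from there to $\phi=0$ takes $O(\sqrt\delta)$ e-foldings at $\xi\to\infty$. The total energy at $\cN=1$ is $U(0)(1+o(1))$ and can only decrease, so the kinetic energy at $\phi=0$ is negligible. For $\phi<0$ we have $K_E\to1$. The last stage is therefore that of a canonical field released from rest at $\phi=0$, which Hubble friction prevents from climbing back to the wall.

In the limit, $U$ affects $n_s$ only through the duration of this last stage. For $U\propto(\phi+v)^2$, equation \eqref{cross} applies with $D=v^2/2$. For $v\le1$ the stage lasts at most $1.21$ e-foldings, which changes $n_s$ by about $4\times10^{-4}\,p$ or less at $N=55$. For $v\gg1$ its duration is not small and should be subtracted from $N$ in \eqref{pred}.

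\subsection{Supergravity implementation}\label{sec:sugra}

We use the method of Kallosh, Linde and Rube \cite{Rube}, with two unconstrained chiral multiplets $\Phi$ and $S$. Let $U=g^2$, with $g$ and $f$ real analytic. The function $\vp(\phi)=\int_0^\phi\sqrt{K_E}\,d\phi$ extends to an invertible holomorphic function $Z(\Phi)$ in a neighborhood of the real trajectory. In this neighborhood we take
\be\label{sugra}
\mathcal K=-\frac14\Big(Z(\Phi)-\overline{Z(\Phi)}\Big)^2+S\bar S-\zeta(S\bar S)^2\,,\qquad W=S\,g(\Phi)\,.
\ee
The K\"ahler potential does not depend on $U$, and the superpotential does not depend on $\xi$ or $f$. In the superconformal formulation the frame function can be chosen independently of $\mathcal K$ \cite{Jordan}. We take it to be $\Omega({\rm Re}\,\Phi)$.

Write $Z=\vp+i\theta$. The potential $V=e^{\mathcal K}(\mathcal K^{a\bar b}D_aW\overline{D_bW}-3|W|^2)$ is even in $\theta$ and depends on $S$ only through $|S|^2$, so $\theta=S=0$ is a consistent trajectory. On it $V=U$, and the Jordan frame action is \eqref{model}, with $K_J=1$. To quadratic order in the transverse fields,
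\be
V=g^2+\theta^2\big(g^2+g_\vp^2-g\,g_{\vp\vp}\big)+|S|^2\big(4\zeta g^2+2g_\vp^2\big)\,.
\ee
The fields $\theta$ and $S$ are canonically normalized on the trajectory, and their masses are
\be\label{masses}
m_\theta^2=(2-\lambda_\vp)\,U\,,\qquad m_S^2=\Big(4\zeta+\frac{\lambda^2}{2}\Big)U\,,
\ee
as in \cite{Rube}. The field space is the product of a flat $Z$ space and the $S$ space, and the trajectory is a straight line. The effective masses thus receive no contribution from curvature or turning. In the attractor regime, \eqref{lamlim} gives $m_\theta^2\simeq6H^2$ for every $g$.

One might worry that $m_\theta^2$ turns negative at the foot of the wall, where $|\lambda_\vp|$ can be of order $\xi$. For a large class of superpotentials this does not happen, whatever the value of $\xi$. Let $g$ be a polynomial of degree $m$ whose roots $\phi_i$ are all real, the largest being $-v$. For $\phi>-v$, the Cauchy--Schwarz inequality gives
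\be
c=\sum_i\frac{2}{\phi-\phi_i}>0\,,\qquad -c_\phi=\sum_i\frac{2}{(\phi-\phi_i)^2}\ge\frac{c^2}{2m}\,.
\ee
In \eqref{Knew}, the term proportional to $\xi$ is non-negative, the bracket is at most $2K_E$, and $f'/\Omega^j\le\sqrt{2K_E/3}$. Hence $\partial_\phi K_E\ge-2\sqrt{2/3}\,K_E^{3/2}$, and \eqref{lam} yields
\be\label{stable}
\frac{m_\theta^2}{U}\ge2+\frac{\lambda^2}{2m}-\sqrt{\frac23}\,\lambda\ge2-\frac m3\,.
\ee
For $m\le3$ and $\zeta\ge1/4$, both squared masses are at least $U\ge2H^2$ until the end of inflation, for all $\xi>0$ and all $p$. The point $\Phi=-v$, $S=0$ is a supersymmetric Minkowski vacuum. In particular, the single superpotential $W=MS(\Phi+v)$ realizes every attractor of Section~\ref{sec:models}.

\section{\boldmath CMB targets at finite $\xi$}

For $N=55$, the attractor values of $n_s$ are
\be
\begin{array}{c|cc|ccccc}
p&2&3/2&1&2/3&1/2&1/4&0\\ \hline
n_s&0.9636&0.9727&0.9818&0.9879&0.9909&0.9955&1
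\end{array}
\ee
The first two lie in the range \eqref{old}, and the other five lie outside it.

The exponential variant $j=0$ is convenient at finite $\xi$, since the dominant term in $K_E$ does not contain $\Omega$. As an example take $U\propto(\phi+v)^2$ and $\Omega=e^{\xi\phi^2\Theta(\phi)}$, which has the limit \eqref{half}. For $\xi\phi\gg1$ one has $K_E\simeq6\xi^2\phi^2$, and \eqref{sr} gives
\be
\cN=\xi^2\phi^3\Big(v+\frac{3\phi}{4}\Big)\,,\qquad r=\frac{16}{3\xi^2\phi^2(v+\phi)^2}\,,\qquad
1-n_s=\frac{2}{3\cN}\,\frac{v+3\phi/4}{v+\phi}+\frac r4\,.
\ee
For $v=1$ and $\cN=55$ these expressions evaluate to
\be
\begin{array}{c|cccc}
\xi&10^2&10^3&10^4&\infty\\ \hline
\phi&0.170&0.0377&0.00818&0\\
n_s&0.9849&0.9871&0.9877&0.9879\\
r&1.4\times10^{-2}&3.5\times10^{-3}&7.8\times10^{-4}&0
\end{array}
\ee
Already at $\xi=100$ the model has $n_s>1-1/N$ and satisfies the $\Lambda$CDM bound $r<0.035$ \cite{Balkenhol}. At $\xi=10^3$ its tensor signal is comparable to that of the Starobinsky model.

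For small $p$ the decrease of $r$ with $\xi$ is slow, but this can be compensated by the constant $A$ in \eqref{fp}. For $p=1/4$, $A=30$, $c_0=1$ and $\xi=10^4$, CMB scales correspond to $z\simeq400$ and $\phi\simeq0.01$. Equation \eqref{pred} then gives $n_s\simeq0.995$ and $r\simeq1.3\times10^{-3}$, near the center of \eqref{EDE}.

The running is $dn_s/d\ln k\simeq-p/N^2=-(1-n_s)/N$, as for any model with $n_s=1-p/N$ \cite{Chiba}. Models that raise $n_s$ by ending inflation early on an exponential plateau have instead $-(1-n_s)^2/2$. At $n_s=0.988$ the two values are $-2.2\times10^{-4}$ and $-0.7\times10^{-4}$. The two mechanisms are thus physically distinct, although this difference is far below the present sensitivity.

Our analysis is classical. The wall introduces a field scale $1/\xi$, and an effective field theory description requires at least $H\ll1/\xi$. The observed scalar amplitude fixes $H\simeq10^{-4}\sqrt r$, so $H\xi\lesssim0.04$ in all the finite-$\xi$ examples above. We have not studied radiative corrections.

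\section{Summary}

The upper limit $n_s=1-1/N$ of the $\xi$-attractors of \cite{KL} follows from the identity \eqref{identity}. It holds for every potential and every kinetic function, as long as $\xi$ is an overall rescaling of $K_E$.

In the models \eqref{model}, $\xi$ instead controls how abruptly the non-minimal coupling turns on. In the strong coupling limit $r$ vanishes, and $n_s$ converges precisely when the index $P$ in \eqref{FtP} does. The limit is $n_s=1-p/N$ at leading order in $1/N$, with $p$ fixed by the frame function alone. The couplings of Section~\ref{sec:models} give
\be
1-\frac2N\le n_s\le1\,,
\ee
and the upper end is optimal in this class. They include the exponential and polynomial attractors, and they turn the logarithmic and fractional-power models into attractors as well. Inflation ends without a second field and without a special feature in $U$. The supergravity version \eqref{sugra} needs no nilpotent multiplet, and by \eqref{stable} its simplest realizations are stable along the entire inflationary trajectory for any $\xi$.

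As in \cite{KL}, the relation $V_J=\Omega^2U$ is an assumption. As in pole inflation, $p$ is an input, and $r$ depends on one number characterizing the potential, $c_0$, unless $p=2$. It would be interesting to find an ultraviolet origin for one-sided couplings such as \eqref{expmodel} and \eqref{half}, which would single out $n_s=1-1/N$ or $n_s=1-2/(3N)$.

\end{document}
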